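\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\rb}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\title{A short proof that local axi-symmetric solutions of the Navier-Stokes equations have no Type I singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract } The two theorems of Seregin and \v Sver\'ak on Type I singularities of local axially symmetric solutions are given one short proof. It rests on the Harnack inequality for the heat equation with a bounded drift and on standard interior estimates. No energy inequality and no partial regularity theory are needed.

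\bigskip
\noindent
{\bf Mathematics subject classification}: 35Q30, 35B65, 76D03.

\section{Introduction}

This paper concerns the interior regularity of axially symmetric solutions to the system
\begin{equation}\label{nse}
\pa_tv+\dv(v\otimes v)-\De v+\na q=0,\qquad \dv v=0
\end{equation}
in three space dimensions. The system is preserved by the scaling $v\to\lambda v(\lambda x,\lambda^2t)$, $q\to\lambda^2q(\lambda x,\lambda^2t)$. A singularity is said to be of Type I when the solution obeys a bound, not assumed small, which is preserved as well.

We write $z=(x,t)$, $B(x_0,R)=\{|x-x_0|<R\}$, and $Q(z_0,R)=B(x_0,R)\times]t_0-R^2,t_0[$. The center is omitted if it is the origin, and $B=B(1)$, $Q=Q(1)$. The point $z=0$ is \emph{regular} if $v\in L_\infty(Q(r))$ for some $r>0$. In cylindrical coordinates $\varrho$, $\varphi$, $x_3$, an axially symmetric field is the sum of its meridional part and its swirl,
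$$
v=\bar v+\widehat v,\qquad \bar v=v_\varrho e_\varrho+v_3e_3,\qquad \widehat v=v_\varphi e_\varphi,
$$
with $v_\varrho$, $v_\varphi$, $v_3$ independent of $\varphi$.

Seregin and \v Sver\'ak \cite[Theorems 1.1 and 1.2]{SS} considered axially symmetric solutions $v\in L_3(Q)$, $q\in L_{3/2}(Q)$. They proved that the origin is regular in each of the following two cases:
\begin{itemize}
\item[(a)] $|\bar v|\le K/\sqrt{-t}$ in $Q$;
\item[(b)] $|\bar v|\le K/\varrho$ in $Q$, and $v\in L_\infty(B\times]-1,t'[)$ for every $t'<0$.
\end{itemize}
(Their statements for $Q(z_0,R)$ reduce to these by a shift and scaling.) Both cases are contained in the theorem below.

\begin{theorem}\label{main}
Let $v\in L_3(Q)$ and $q\in L_1(Q)$ satisfy \eqref{nse} in the sense of distributions, and let $v$ be axially symmetric. Suppose that $\bar v\in L_{\infty,loc}(Q)$ and that, for some constant $K$,
\begin{equation}\label{typeI}
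|\bar v(x,t)|\le K\Big(\frac1\varrho+\frac1{\sqrt{-t}}\Big)\qquad\mbox{a.e. in }Q.
\end{equation}
Then $z=0$ is a regular point of $v$.
\end{theorem}

The cylinder $Q$ is open, so local boundedness says nothing about the limit $t\to0$. The assumption on the pressure cannot be dropped, as the solution $v=(-t)^{-1/4}e_3$, $q=-\frac14(-t)^{-5/4}x_3$ shows.

Our purpose is the proof rather than the small gain in generality, so let us recall what the known proofs require. The first results, for solutions in the whole space, were obtained in \cite{CSTY,CSTY2} and \cite{KNSS}. The local argument of \cite{SS} bounds $f=\varrho v_\varphi$ by Moser's iteration, bounds the scaled energies by iterating the local energy inequality, and applies the regularity theory away from the axis \cite{CKN,SZ}. It then passes to an ancient solution by means of local estimates for the Stokes system, and quotes the Liouville theorem of \cite{KNSS} for flows with swirl. Seregin \cite{S} treated all suitable weak solutions with bounded scaled energies. His proof again uses Moser's iteration and partial regularity, together with the theory of singular drifts from \cite{NU}; to deduce (a) or (b) from it, one must still bound the scaled energies.

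For Leray-Hopf solutions in $\rb^3$, Zhang \cite{Z} has recently weakened (a) to $v_\varrho\ge-K/\sqrt{-t}$. He estimates $f$ by a one-dimensional comparison and then invokes the regularity criterion of \cite{CFZ}; see \cite{P} for a recent refinement of that criterion. Certain Type II singularities are excluded in \cite{CIV}, where the localization comes from partial regularity. These papers and \cite{S} go further than Theorem \ref{main} in their own directions, and we do not recover their results.

The proof given here quotes only classical linear theory. It has two steps, and each begins by maximizing a function multiplied by a power of the distance $d$ to the parabolic boundary.

In the first step we maximize $d^2\varrho^{-\alpha}|f|$ with a small $\alpha>0$. By the Harnack inequality, $f$ is almost constant on a large set lying before the maximum point and away from the axis. If the axis is near, this is impossible, since $f$ vanishes there. If the axis is far, the constant is controlled by the $L_3$-norm of $v$. Thus boundedness of $f$ and its decay $|f|\le C\varrho^\alpha$ are obtained at once, with no iteration.

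In the second step we maximize $d^5|v|$ and re-scale. By the first step, the limit is either swirl-free or planar, and the Harnack inequality shows that it depends on time only. The fifth power of $d$ makes the pressure negligible, so the limit is a non-zero constant. This is incompatible with \eqref{typeI}.

Several ingredients are borrowed. The plan of removing the swirl from a blow-up limit goes back to \cite{CSTY,CSTY2,KNSS}; see also \cite{LZ}, where the same two kinds of limits occur. Testing the equation for $f$ against the axis, as in \eqref{axis} below, is an idea of \cite{KNSS} and \cite[Lemma 4.2]{NU}. Lemma \ref{liou} and its proof come from \cite{KNSS}, and Lemma \ref{serrin} is essentially due to Serrin \cite{Se}; both proofs are included. Selecting a point by a weighted maximum is a standard device, compare \cite{PQS}. What we add is the use of this device in Proposition \ref{swirl}, and its combination with the elementary Lemma \ref{aver}. Together they replace all the energy estimates and the partial regularity theory.

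\section{Preliminaries}

Axial symmetry plays no role in this section. The letter $c$ denotes positive constants depending only on the arguments shown, and $\na$ is always the spatial gradient. The first lemma is proved in the Appendix.

\begin{lemma}\label{serrin}
If $v$ solves \eqref{nse} in the sense of distributions in $Q(2)$ and $|v|\le M$, then $\|\na^jv\|_{L_\infty(Q)}\le c(j,M)$ for every $j\ge1$.
\end{lemma}

Next, consider classical solutions of the scalar equation
\begin{equation}\label{drift}
\pa_tw+b\cdot\na w-\De w=0.
\end{equation}
Let $D\subset\rb^n$ be a bounded domain, $E\subset D$ a compact set, and $T_0<t_1<t_2<t_3<T_1$. The Harnack inequality \cite{AS,KS} states that if $w\ge0$ solves \eqref{drift} in $D\times]T_0,T_1[$, then
\begin{equation}\label{classical}
\max_{E\times[t_1,t_2]}w\le H\min_Ew(\cdot,t_3),
\end{equation}
where $H$ depends only on $D$, $E$, the five times, and an upper bound for $|b|$. A barrier allows the drift to grow at the final time.

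\begin{lemma}\label{harnack}
Let $x_0\in D$. Suppose that $w\ge0$ is continuous in $D\times]-4,0]$ and solves \eqref{drift} for $t<0$, with $|b|\le L/\sqrt{-t}$. Then
$$
\max_{E\times[-3,-1]}w\le H\,w(x_0,0),\qquad H=H(D,E,x_0,L).
$$
\end{lemma}

\begin{proof}
Fix $r$ with $\overline B(x_0,r)\subset D$. The function
$$
h(x,t)=1-\frac{|x-x_0|^2}{r^2}-\int_{-\tau}^t\Big(\frac{2n}{r^2}+\frac{2L}{r\sqrt{-s}}\Big)ds
$$
is a subsolution of \eqref{drift} in $B(x_0,r)\times]-\tau,0[$. It is at most $1$ on the bottom of this cylinder and at most $0$ on its side. Choose $\tau=\tau(n,r,L)\in]0,1[$ so that $h(x_0,0)\ge1/2$. By the maximum principle,
$$
w(x_0,0)\ge\frac12\min_{\overline B(x_0,r)}w(\cdot,-\tau).
$$
Now apply \eqref{classical} to the set $E\cup\overline B(x_0,r)$, with $t_3=-\tau$, in the cylinder $D\times]-4,-\tau/2[$, where $b$ is bounded.
\end{proof}

The last lemma contains all that we need to know about the pressure. Fix a radial function $0\le\phi\in C_0^\infty(B)$ with integral one. Put $\phi_r(x)=r^{-3}\phi(x/r)$ and $[v]_r=\phi_r*v$, the convolution being in $x$.

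\begin{lemma}\label{aver}
Let $v$ and $q$ solve \eqref{nse} in $Q$, with $\Lambda=\int_Q(|v|+|v|^2+|q|)\,dz<\infty$. Then $[v]_r$ is continuous in $B(1-r)\times]-1,0[$. If $|v|\le M$ in $Q(z_0,\sigma)\Subset Q$, then
$$
\big|[v]_r(x_0,t)-[v]_r(x_0,t')\big|\le c\Big(\frac{M^2}r+\frac M{r^2}\Big)|t-t'|+\frac{c\Lambda}{\sigma^5}
$$
for $0<r<\sigma$ and $t,t'\in]t_0-\sigma^2,t_0]$.
\end{lemma}

\begin{proof}
Convolving \eqref{nse} with $\phi_r$, we find
\begin{equation}\label{crude}
|\pa_t[v]_r|\le cr^{-5}\int_B(|v|+|v|^2+|q|)\,dx.
\end{equation}
The right hand side is integrable in time, which gives the continuity.

The function $\phi_1-\phi_2$ is radial and has integral zero. By Newton's theorem, it equals $\De\psi$ for a smooth $\psi$ vanishing outside $B(2)$. With $\psi_r(x)=r^{-1}\psi(x/r)$, we have
$$
[v]_r-[v]_{2r}=\psi_r*\De v=-\psi_r*\curl\curl v.
$$
The pressure therefore drops out of the time derivative of this difference. Since $\|\na^j\psi_r\|_{L_1}=c(j)r^{2-j}$, we obtain, at $x=x_0$ and for $2r<\sigma$,
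$$
\big|\pa_t([v]_r-[v]_{2r})\big|=\big|\psi_r*\curl\curl(\dv(v\otimes v)-\De v)\big|\le c\Big(\frac{M^2}r+\frac M{r^2}\Big).
$$
Choose $j\ge0$ with $\sigma/2\le2^jr<\sigma$. Add these estimates for the radii $2^ir$, $0\le i<j$, use \eqref{crude} for the radius $2^jr$, and integrate in time.
\end{proof}

\section{Axially Symmetric Weak Solutions}

From now on, $v$ and $q$ satisfy the assumptions of Theorem \ref{main}. We first check that $v$ is regular before the final time.

\begin{lemma}\label{smooth}
The field $v$ and all its spatial derivatives are continuous in $Q$. Away from the axis, $f=\varrho v_\varphi=x_1v_2-x_2v_1$ is a classical solution of
\begin{equation}\label{eqf}
\pa_tf+\Big(\bar v+\frac2\varrho e_\varrho\Big)\cdot\na f-\De f=0.
\end{equation}
\end{lemma}

\begin{proof}
Averaging $q$ over rotations, we may assume that it is axially symmetric. The reflection $x_2\to-x_2$ then turns the solution $(\bar v+\widehat v,q)$ into the solution $(\bar v-\widehat v,q)$. Subtracting the two systems, we see that $\dv\bar v=0$ and
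\begin{equation}\label{eqhat}
\pa_t\widehat v-\De\widehat v=-\dv(\bar v\otimes\widehat v+\widehat v\otimes\bar v).
\end{equation}
Since $\bar v$ is locally bounded, for $\chi\in C_0^\infty(Q)$ we have $(\pa_t-\De)(\chi\widehat v)=G_0+\dv G_1$, where $G_0$ and $G_1$ vanish outside the support of $\chi$ and are bounded by a multiple of $|\widehat v|$. The heat kernel and its gradient belong to $L_{6/5}(\rb^3\times]0,1[)$. Young's inequality thus improves $\widehat v\in L_3$ to $\widehat v\in L_{6,loc}$ and, applied again, to $\widehat v\in L_{\infty,loc}$.

By Lemma \ref{serrin}, all spatial derivatives of $v$ are locally bounded. Hence $v$ is a locally uniform limit of the continuous fields $[v]_r$, and its spatial derivatives are continuous by interpolation. The same holds for $\bar v$ and $\widehat v$, by the reflection. Finally, \eqref{eqf} is the $e_\varphi$-component of \eqref{eqhat} multiplied by $\varrho$.
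\end{proof}

Here and in the next section we use the weight
$$
d(z)=\frac12-\max\{|x|,\sqrt{-t}\}
$$
on the compact sets $S_T=\overline{Q(1/2)}\cap\{t\le T\}\subset Q$, where $-1/4<T<0$. Note that $d\ge1/4$ in $Q(1/4)$. If $z_0\in S_T$ and $r<d(z_0)$, then
\begin{equation}\label{weight}
Q(z_0,r)\subset S_T\qquad\mbox{and}\qquad d\ge d(z_0)-r\quad\mbox{in }Q(z_0,r).
\end{equation}

\begin{pro}\label{swirl}
There is $\alpha=\alpha(K)\in]0,1[$ such that
$$
|f|\le c(K)\|v\|_{L_3(Q)}\,\varrho^\alpha\qquad\mbox{in }Q(1/4).
$$
\end{pro}

\begin{proof}
The small number $\alpha$ will be chosen below. The function
$$
F=d^2\varrho^{-\alpha}|f|=d^2\varrho^{1-\alpha}|\widehat v|
$$
is continuous on $S_T$ and attains its maximum at some point $z_0$. It is enough to show that $F(z_0)\le c(K)\|v\|_{L_3(Q)}$, whatever $T$ is.

We may assume that $F(z_0)>0$, so that $d_0=d(z_0)$ and $\varrho_0=\varrho(x_0)$ are positive. By symmetry, we take $x_0=(\varrho_0,0,x_{03})$. Replacing $f$ with $-f$ if necessary, we also assume that $m=f(z_0)>0$. Set
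$$
r=\min\{\varrho_0,\alpha d_0/4\}.
$$
In $Q(z_0,4r)$ we have $d\ge(1-\alpha)d_0$ and $\varrho\le5\varrho_0$. Since $F\le F(z_0)$ there,
$$
|f|\le M=5^\alpha(1-\alpha)^{-2}m\qquad\mbox{in }Q(z_0,4r).
$$
Let $a=\varrho_0/r\ge1$, and define in $B(ae_1,4)\times]-4,0]$ the function
$$
w(y,s)=1-M^{-1}f(x_{03}e_3+ry,\,t_0+r^2s).
$$
Then $0\le w\le2$, $w=1$ on the axis, and
$$
w(ae_1,0)=\delta=1-5^{-\alpha}(1-\alpha)^2.
$$
The number $\delta$ tends to zero with $\alpha$. By \eqref{eqf} and \eqref{typeI}, $w$ solves \eqref{drift} away from the axis, where, in the new variables,
$$
b=V+\frac2\varrho e_\varrho,\qquad \dv V=0,\qquad |V|\le K\Big(\frac1\varrho+\frac1{\sqrt{-s}}\Big).
$$
In the region $\varrho>\varepsilon$, this drift satisfies the assumption of Lemma \ref{harnack} with $L=K+2(K+2)/\varepsilon$.

\medskip
\textsc{Case 1: $a=1$.} We show that this cannot happen if $\alpha$ is small. Let $\Pi=B(2)\times]-3,-1[$, and fix $\zeta\in C_0^\infty(\Pi)$ with $\iint\zeta(0,0,y_3,s)\,dy_3\,ds=1$. Multiply \eqref{drift} by $\zeta$ and integrate by parts. As $w=1$ on the axis, the term $(2/\varrho)\pa_\varrho w$ produces the boundary contribution $-4\pi$. Hence
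\begin{equation}\label{axis}
4\pi=-\int_\Pi w\,(\pa_s\zeta+b\cdot\na\zeta+\De\zeta)\,dy\,ds\le c(K)\int_\Pi\frac w\varrho\,dy\,ds.
\end{equation}
Let $0<\varepsilon<1$. Lemma \ref{harnack}, applied at the point $e_1$ with
$$
D=B(3)\cap\{\varrho>\varepsilon/2\},\qquad E=\overline B(2)\cap\{\varrho\ge\varepsilon\},
$$
gives $w\le H(K,\varepsilon)\delta$ in $\Pi\cap\{\varrho\ge\varepsilon\}$. In the rest of $\Pi$ we use $w\le2$. Then \eqref{axis} yields
$$
1\le c(K)\big(\varepsilon+H(K,\varepsilon)\delta\big).
$$
This is false if first $\varepsilon$ and then $\alpha$ are chosen small enough, depending only on $K$.

\medskip
\textsc{Case 2: $a>1$.} Now $r=\alpha d_0/4$. Apply Lemma \ref{harnack} at the point $ae_1$ with $D=B(ae_1,1/2)$ and $E=\overline B(ae_1,1/4)$. Since $\varrho>1/2$ in $D$, the constant $H$ depends only on $K$. Decreasing $\alpha(K)$ if necessary, we get $w\le H\delta\le1/2$ in $E\times[-3,-1]$.

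In the original variables, this means that $2\varrho_0|v|\ge f\ge m/2$ on a set of measure $cr^5$. Therefore $m\le c\varrho_0r^{-5/3}\|v\|_{L_3(Q)}$ and
$$
F(z_0)=d_0^2\varrho_0^{-\alpha}m\le c\alpha^{-5/3}d_0^{1/3}\varrho_0^{1-\alpha}\|v\|_{L_3(Q)}\le c(K)\|v\|_{L_3(Q)},
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need a Liouville theorem only in the two simple cases covered by \cite[Theorems 5.1 and 5.2]{KNSS}.

\begin{lemma}\label{liou}
Let $u(y,s)$ be a divergence free field in $\rb^3\times]-\infty,0]$, bounded and continuous together with each of its spatial derivatives. Let $\om=\curl u$ satisfy
\begin{equation}\label{vort}
\pa_s\om+u\cdot\na\om-\om\cdot\na u-\De\om=0.
\end{equation}
Suppose that either {\rm(i)} $u_2=0$ and $u$ is independent of $y_2$, or {\rm(ii)} $u$ is axially symmetric with no swirl. Then $u$ depends only on $s$.
\end{lemma}

\begin{proof}
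In case (i), $\om=\eta e_2$, and $\eta$ is a bounded solution of \eqref{drift} in $\rb^2$ with the drift $(u_1,u_3)$. In case (ii), $\om=\varrho\eta e_\varphi$. The function $\eta$ is smooth in the spatial variables, even in $\varrho$, and bounded by $\sup|\na\om|$. It satisfies
$$
\pa_s\eta+u_\varrho\pa_\varrho\eta+u_3\pa_3\eta=\pa_\varrho^2\eta+\frac3\varrho\pa_\varrho\eta+\pa_3^2\eta.
$$
If $\varrho$ is read as the distance to a line in $\rb^5$, this is equation \eqref{drift} in $\rb^5$, again with a bounded drift.

Suppose that $m=\sup\eta>0$, and let $R>0$. Apply Lemma \ref{harnack} to $m-\eta$, with the origin shifted to a point where $m-\eta$ is sufficiently small. We find that, at some moment of time, $\eta\ge m/2$ in a closed ball of radius $R$. In case (i), Stokes' formula gives $\pi R^2m/2\le2\pi R\sup|u|$. In case (ii), the ball contains a point with $\varrho\ge R$, so $Rm/2\le\sup|\om|$. Both inequalities fail for large $R$.

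Thus $\eta\le0$, and the same argument applies to $-\eta$. Hence $\om=0$, and $u(\cdot,s)$ is bounded and harmonic, i.e., constant.
\end{proof}

We turn to the theorem. By Proposition \ref{swirl} and scaling, which does not affect \eqref{typeI}, we may assume that
\begin{equation}\label{decay}
|\widehat v|\le C\varrho^{\alpha-1}\qquad\mbox{in }Q.
\end{equation}
Suppose that the origin is not regular.

\medskip
\textsc{Step 1. Re-scaling.} The maximum of $d^5|v|$ over $S_T$ tends to infinity as $T\to0$. Take $T_k\to0$ and corresponding maximum points $z_k=(x_k,t_k)$. By symmetry, we may choose $x_k=(\varrho_k,0,x_{k3})$ with $\varrho_k\ge0$. With $d_k=d(z_k)$ and $\lambda_k=1/|v(z_k)|$, we have
\begin{equation}\label{small}
\lambda_kd_k^{-5}\to0,
\end{equation}
so that $\lambda_k\to0$ and $R_k=d_k/(2\lambda_k)\to\infty$. By \eqref{weight}, $|v|\le32/\lambda_k$ in $Q(z_k,d_k/2)$. The solutions
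$$
u^k(y,s)=\lambda_kv(x_k+\lambda_ky,\,t_k+\lambda_k^2s)
$$
therefore satisfy $|u^k(0,0)|=1$ and $|u^k|\le32$ in $Q(R_k)$. Lemma \ref{serrin} gives $|\na^ju^k|\le c(j)$ in $Q(R_k-2)$.

Fix $R>0$, and let $y$, $s$, $s'$ range over bounded sets. For large $k$, Lemma \ref{aver} applies to $v$ at the point $(x_k+\lambda_ky,t_k)$, with $\sigma=d_k/4$, $r=\lambda_kR$, and $M=32/\lambda_k$. After multiplication by $\lambda_k$, it reads
\begin{equation}\label{time}
\big|[u^k]_R(y,s)-[u^k]_R(y,s')\big|\le c\Big(\frac1R+\frac1{R^2}\Big)|s-s'|+c\Lambda\lambda_kd_k^{-5}.
\end{equation}
The last term tends to zero by \eqref{small}. Since $|u^k-[u^k]_R|\le cR$ and $R$ can be taken small, the sequence $u^k$ is locally equicontinuous in time as well as in space.

A subsequence thus converges locally uniformly in $\rb^3\times]-\infty,0]$ to a field $u$ with $|u(0,0)|=1$. By interpolation, all spatial derivatives converge too. So $u$ has the regularity required in Lemma \ref{liou}, is divergence free, and satisfies \eqref{vort}.

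\medskip
\textsc{Step 2. Symmetry of the limit.} The axis of symmetry of $u^k$ is the line $\{y_1=-a_k,\ y_2=0\}$, where $a_k=\varrho_k/\lambda_k\ge0$. Let $r_k(y)$ be the distance to this line; note that $r_k(y)\ge y_1$. From \eqref{typeI} and \eqref{decay}, the two parts of $u^k$ relative to this axis satisfy
$$
|\bar u^k|\le K\Big(\frac1{r_k}+\frac1{\sqrt{-s}}\Big),\qquad |\widehat u^k|\le C\lambda_k^\alpha r_k^{\alpha-1}.
$$
In particular,
\begin{equation}\label{limit}
|u(y,s)|\le K\Big(\frac1{y_1}+\frac1{\sqrt{-s}}\Big)\qquad\mbox{for }y_1>0,\ s<0.
\end{equation}
We may assume that $a_k\to a\in[0,\infty]$. If $a<\infty$, then $u$ is axially symmetric about the line $\{y_1=-a,\ y_2=0\}$ and has no swirl. If $a=\infty$, then for each $h$ the rotations through the angle $h/a_k$ about the axis of $u^k$ converge to the translation by $he_2$, and the vectors $e_\varphi$ converge to $e_2$. In this case $u$ is independent of $y_2$, and $u_2=0$.

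\medskip
\textsc{Step 3. Conclusion.} In either case, Lemma \ref{liou} gives $u(y,s)=U(s)$. Then $[u]_R=U$ for every $R$. Letting first $k\to\infty$ and then $R\to\infty$ in \eqref{time}, we see that $U$ is constant. By \eqref{limit}, this constant is zero, which contradicts $|u(0,0)|=1$. \qed

\section{Appendix: Proof of Lemma \ref{serrin}}

We follow the bootstrap of \cite{Se}. Each step below is made in a slightly smaller cylinder with the same top, and all bounds depend only on $M$, the indices, and the cylinders. The linear estimates are those of \cite{LSU} and their elliptic counterparts. For $\om=\curl v$, we have
\begin{equation}\label{pair}
(\pa_t-\De)\om=-\curl\dv(v\otimes v),\qquad -\De v=\curl\om.
\end{equation}

Suppose that the spatial derivatives of $v$ up to order $j$ belong to $L_p$ for all finite $p>1$; this is true for $j=0$. Let $\pa^j$ be any spatial derivative of order $j$. Then $\pa^j(v\otimes v)\in L_p$ for all such $p$. Extend this function by zero, and let $h$ be its heat potential, so that $h,\na h,\na^2h\in L_p$. The field
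$$
\pa^j\om+\curl\dv h=\curl(\pa^jv+\dv h)
$$
solves the heat equation and is the curl of an $L_p$-function. It is therefore bounded in a smaller cylinder, and $\pa^j\om\in L_p$. The second equation in \eqref{pair}, used at fixed times, gives $\na^{j+1}v\in L_p$.

By induction, all spatial derivatives of $v$ belong to every such $L_p$. By the first equation in \eqref{pair}, so do the functions $\pa_t\na^j\om$. Sobolev's embedding in $\rb^4$ shows that each $\na^j\om$ is bounded. The second equation in \eqref{pair}, together with $|v|\le M$, now bounds each $\na^jv$. \qed

\end{document}
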